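# A short proof of the Benjamini–Lubetzky–Peled theorem on minimum weight disk triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Lubetzky and Peled determined, up to a tight error of order $n^{-1/2}$, the minimum weight of a triangulation of a fixed triangle when the triples of $[n]$ have independent random weights. We give a short proof that uses only first moments and whose only enumerative input is Tutte's formula. One crude count of surfaces replaces both the second moment argument and the enumeration of triangulations of higher genus. Their two companion theorems follow with little extra work.

## 1. Introduction

Give the triples $x\in\binom{[n]}3$ independent positive weights $w_x$, not necessarily identically distributed, such that, uniformly in $x$ and $n$,
$$\mathbb P(w_x\le s)=\Big(1+o\Big(\frac1{\log(1/s)}\Big)\Big)s\qquad\text{as }s\downarrow0. \tag{1}$$

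A *triangulation of* $123$ is a simple plane graph with triangular faces whose outer vertices are labelled $1,2,3$. Its interior vertices are labelled from $[n]$, so that each face has three different labels. It is *proper* if all its labels are different, and we then identify it with its set of inner faces. Its weight $w(T)$ is the sum of the weights of its inner faces. Let $W_n$ be the minimum weight over all triangulations of $123$, proper or not. We write "whp" for "with probability tending to 1".

**Theorem 1** (Benjamini, Lubetzky and Peled [1, Theorem 1]). *Under (1),*
$$W_n=\frac{3\sqrt3}{16\sqrt n}\Big(\frac12\log n+\frac52\log\log n+Y_n\Big),$$
*where $(Y_n)$ is tight. The minimizing triangulation has $\frac14\log n+O_{\mathbb P}(\sqrt{\log n})$ vertices, and whp it is unique and proper.*

In [1] the minimizer is called almost surely unique. This refers to atomless laws, for which different multisets of faces almost surely have different weights. Since (1) allows atoms, we prove uniqueness whp from (1) alone.

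**Previous work.** The only earlier proof that I know of is the one in [1]. It has two difficult parts.

1. The upper bound refines a second moment argument of Luria and Peled [6] for the unweighted model. It analyses the intersections of two triangulations through their Betti numbers, counts these intersections and their completions, and estimates the joint law of two overlapping weights. It then applies a Stein–Chen theorem for positively related variables.
2. Improper triangulations are excluded by a four-case sum over surfaces of all genera. This uses Gao's asymptotic enumeration in every fixed genus [4] and the enumeration of Budzinski and Louf in unbounded genus [2].

**What is new.** The statement is that of [1], and the contribution here is the proof. Both parts above are replaced by one union bound, Lemma 3. It says that whp every sufficiently light surface whose boundary lies on a given small vertex set is a disk bounded by a triangle, with distinct labels.

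Applied to $\{1,2,3\}$, this shows that the minimizer is proper. Applied to the vertex set of a triangulation $T$, it shows that a light competitor differs from $T$ only by retriangulating the insides of triangles. The bound has enough slack that a count of the form $5^r$, for surfaces with $r$ faces, suffices.

**Borrowed ideas.** The code in Lemma 2 is a version of Rossignac's Edgebreaker [7], decoded backwards as in [5]. Lemma 5, and the gluing of homological fillings into surfaces, follow [1]. Forbidding large inner triangles is an idea of [6], also used in [1]. Lemma 7 ends with Chen's identity for the Poisson law [3]. Everything we need from these sources is proved below.

Sections 2–5 prove Theorem 1. Section 6 derives the other two theorems of [1].

## 2. Conventions

Put $L=\log n$, $\gamma=256/27$ and $p=(\gamma n)^{-1/2}=3\sqrt3/(16\sqrt n)$. **From now on all weights, including $W_n$, are divided by $p$.** Fix $A\in\mathbb R$ and set
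$$t=t(A)=\tfrac12L+\tfrac52\log L+A .$$
An object is *light* if its weight is at most $t$. Thus $Y_n=W_n-t(0)$. We take $n$ large, and implicit constants may depend on $A$.

By (1), there is $\varepsilon=o(1/L)$ such that
$$(1-\varepsilon)ps\le\mathbb P(w_x\le s)\le(1+\varepsilon)ps\qquad(0\le s\le2L). \tag{2}$$
Hence, for any set $R$ of $r$ triples and $0\le s\le 2L$,
$$\frac{((1-\varepsilon)ps)^r}{r!}\le\mathbb P(w(R)\le s)\le\frac{((1+\varepsilon)ps)^r}{r!}. \tag{3}$$
This follows by induction on $r$. Indeed, for $x\in R$, (2) shows that $\mathbb P(w(R)\le s)$ is within a factor $1\pm\varepsilon$ of
$$p\,\mathbb E\big(s-w(R\setminus x)\big)_+=p\int_0^s\mathbb P(w(R\setminus x)\le y)\,dy.$$

A triangulation with $k$ interior vertices has $2k+1$ inner faces. Its *shape* is obtained by forgetting the interior labels. Tutte [8] proved that the number of shapes is
$$\Delta_k=\frac{6\,(4k+1)!}{k!\,(3k+3)!}\sim\frac89\sqrt{\frac2{3\pi}}\;k^{-5/2}\gamma^k. \tag{4}$$
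Each shape gives $(n-3)(n-4)\cdots(n-k-2)$ proper triangulations.

For a set $R$ of triples, $\partial R$ is the set of pairs that lie in an odd number of them. It is a graph with all degrees even. A set of faces of a given proper triangulation is determined by its boundary, because a disk carries no nonzero 2-cycle.

## 3. A crude count of surfaces

A *surface* is a finite family of triangles in which some disjoint pairs of sides, from different triangles, are glued in either direction. We require that the dual graph, with a node for each triangle and an edge for each gluing, be connected. We also require that some side be *free*, meaning unglued.

Corners are identified only as forced by the gluings. So the corners at a vertex form either a cycle (an *interior* vertex) or a fan with a free side at each end (a *boundary* vertex). Multiple edges and non-orientable surfaces are allowed.

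A surface with $r$ triangles, $\ell$ free sides and $u$ interior vertices has $\ell$ boundary vertices and $(3r+\ell)/2$ edges. Writing its Euler characteristic as $1-h$, we get
$$r=2u+\ell-2+2h. \tag{5}$$
As for any compact connected surface with boundary, $h\ge0$, with equality only for the disk.

**Lemma 2.** *Up to isomorphism, there are at most $5^r(2r^2)^h$ surfaces with given $r$ and $h$.*

*Proof.* Choose a directed free side $ab$ as the root, and delete the triangle $abc$ that contains it. Record one of six symbols.

| Symbol | Situation |
|---|---|
| $\mathsf E$ | neither $ac$ nor $bc$ is glued |
| $\mathsf L$ | only $ac$ is glued |
| $\mathsf R$ | only $bc$ is glued |
| $\mathsf S$ | both are glued and the remainder has two components |
| $\mathsf C$ | $c$ is interior (so both are glued and the remainder is connected) |
| $\mathsf H$ | both are glued, the remainder is connected, and $c$ is a boundary vertex |

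Root each remaining component at the side that was glued to $ac$, or, failing that, at the side that was glued to $bc$. Direct the root towards $c$. Encode the components recursively, starting with the one at $ac$. This gives a word with one symbol per triangle. Each symbol determines how many subwords follow it, so the word can be parsed uniquely.

To undo a deletion we must know which directed sides were glued to $ac$ and $bc$. In the first four cases these are the roots of the components. In case $\mathsf C$, one is the root, and the other is the free side at the opposite end of the fan at the head of the root. Only in case $\mathsf H$ is more information needed. There we also record the second directed side, using the position of its triangle in the word and an ordered pair of that triangle's corners. This allows at most $6r$ values.

It remains to count the symbols $\mathsf H$. The dual graph has cycle rank $(3r-\ell)/2-r+1=u+h$. The steps $\mathsf C$ and $\mathsf H$ lower the total cycle rank by one, and the other steps preserve it. A step $\mathsf C$ lowers the number of interior vertices by one, and the other steps preserve it. So $\mathsf C$ occurs $u$ times and $\mathsf H$ occurs $h$ times. The number of codes is at most $\binom rh5^{r-h}(6r)^h\le5^r(2r^2)^h$. ∎

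For $B\subseteq[n]$, a *$B$-patch* is a surface with $\ell\ge3$ whose vertices are labelled from $[n]$, such that

- its triangles carry distinct members of $\binom{[n]}3$, and
- its boundary vertices have labels in $B$.

Its weight is the total weight of these triples. Suppose that exactly $u-d$ labels occur in the patch but not on its boundary, so that $d\ge0$ counts repeated labels. Define the *excess* of the patch by
$$\xi=r-2(u-d)=\ell-2+2(h+d).$$
Then $\xi\ge1$, with equality exactly when $\ell=3$ and $h=d=0$.

**Lemma 3.** *Fix an integer $j\ge1$. Uniformly over $|B|\le L$ and $0\le s\le2L$, the probability that some $B$-patch of excess at least $j$ has weight at most $s$ is*
$$O\big(L^{j+2}\,n^{-j/2}\,e^{1.63s}\big).$$
*In particular, a light $B$-patch with $\xi\ge2$ exists with probability at most $n^{-1+0.815+o(1)}=o(1)$.*

*Proof.* Fix $\ell,h,d$, which determine $\xi$, and put $g=h+d$. To label a given surface with $r$ triangles, choose:

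- the boundary labels, in at most $L^\ell$ ways;
- the $d$ interior vertices that repeat a label, and the vertices they copy, in at most $(u(u+\ell))^d\le(2r^2)^d$ ways;
- the other labels, in at most $n^{u-d}=n^{(r-\xi)/2}$ ways.

Put $y=5(1+\varepsilon)s/\sqrt\gamma$. Since $5/\sqrt\gamma<1.624$, we have $y\le1.63s$. Note that $r\ge\xi>2g$, and that $r!/(r-2g)!\ge(r/e)^{2g}$. By Lemma 2 and (3), the expected number of these patches with weight at most $s$ is at most
$$n^{-\xi/2}L^\ell\sum_{r>2g}(2r^2)^g\frac{y^r}{r!}\;\le\; n^{-\xi/2}L^\ell(2e^2y^2)^ge^y\;\le\; n^{-\xi/2}(13L)^{\xi+2}e^{1.63s}.$$
Each value of $\xi$ comes from at most $\xi^2$ triples $(\ell,h,d)$. Sum over $\xi\ge j$. ∎

A *filling* is a set $z$ of triples with $\partial z=\{12,13,23\}$. It is *minimal* if no proper subset is a filling.

**Corollary 4.** *Whp every light minimal filling is a proper triangulation. On this event, if $W_n\le t$, then every triangulation attaining $W_n$ is proper.*

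*Proof.* Let $z$ be a minimal filling, and take one triangle for each of its triples. Leave free one side with each of the labels $12$, $13$, $23$. Glue all other sides in pairs, respecting labels. This is possible by parity.

The boundary of a component is an even subgraph of the cycle $123$. So the component containing the free side $12$ is a filling, and by minimality it is the only component. We have built a $\{1,2,3\}$-patch with $\ell=3$.

If this patch has excess $1$, it is a disk with distinct labels. It has no double edge, since a double edge would enclose a nonempty set of triples with empty boundary, which could be removed from $z$. So $z$ is a proper triangulation. The first claim now follows from Lemma 3.

Let $T$ be a light triangulation attaining $W_n$. The triples that occur an odd number of times in $T$ form a filling. This contains a light minimal filling, which is a proper triangulation $T'$. Since $w(T')\ge w(T)$ and weights are positive, $T$ consists of exactly the faces of $T'$, once each. Each pair of labels then occurs on at most two sides, so the gluing is forced and $T=T'$. ∎

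## 4. Two first moments

Put $m=\lceil L/5\rceil$ and $\kappa=\frac83\sqrt{2/\pi}$. Let $\mu_k$ be the expected number of light proper triangulations of $123$ with $k$ interior vertices.

**Lemma 5.**

(a) *For some $c>0$, $\ \sum_{k\notin[m,2m)}\mu_k\le n^{-c}$. The same holds with any other triangle in place of $123$.*

(b) *For fixed $M>0$, $\ \sum_{|k-L/4|>M\sqrt L}\mu_k\le O(M^{-2})+o(1)$.*

(c) *$\sum_k\mu_k\to\kappa e^A$.*

*Proof.* Let $t'=(1+\varepsilon)t=t+o(1)$. By (3) and (4),
$$\mu_k\le\Delta_k\gamma^{-k}\,p\,\frac{(t')^{2k+1}}{(2k+1)!}=O(L^{5/2})\,\mathbb P\big(\mathrm{Po}(t')=2k+1\big).$$
Here $t'\sim L/2$, while $k\notin[m,2m)$ forces $2k+1\le0.4L+1$ or $2k+1\ge0.8L$. Chernoff's bound gives (a).

Let $q_k=\mathbb P(\mathrm{Po}(t)=2k+1)$. Put $\alpha_k=pe^t\Delta_k\gamma^{-k}$ for $m\le k<2m$, and $\alpha_k=0$ otherwise. Uniformly for $m\le k<2m$, (3) and (4) give
$$\mu_k=(1+o(1))\,\alpha_kq_k,\qquad\alpha_k=(2\kappa e^A+o(1))\Big(\frac L{4k}\Big)^{5/2}=O(1). \tag{6}$$
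Now (b) follows from (a) and Chebyshev's inequality. The total mass $\sum_kq_k$ tends to $1/2$ and concentrates on $k\sim L/4$, which gives (c). ∎

The first estimate in (6) holds shape by shape: each shape contributes $(1+o(1))\alpha_kq_k/\Delta_k$.

Call a proper triangulation, or its shape, a *core* if

- its number of interior vertices lies in $[m,2m)$, and
- every 3-cycle other than the outer one encloses fewer than $m$ vertices.

Let $Z$ be the number of light cores.

**Lemma 6.** *$\mathbb EZ\to\lambda:=\frac{27}{64}\kappa e^A=\frac9{4\sqrt{2\pi}}e^A$.*

*Proof.* Let $\Delta_k^*$ be the number of core shapes with $k$ interior vertices. Consider any shape with $m\le k<2m$. Two 3-cycles in a simple plane graph bound disks that are nested or have disjoint interiors. Since $k<2m$, those enclosing at least $m$ vertices are nested. So exactly one 3-cycle bounds a core, namely the innermost of these.

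Emptying that cycle leaves a shape with some number $j\ge0$ of interior vertices and one of its $2j+1$ faces marked. Conversely, any core can be inserted in the marked face. Hence
$$\Delta_k=\sum_{j\ge0}(2j+1)\Delta_j\,\Delta^*_{k-j}\qquad(m\le k<2m). \tag{7}$$

Put $\varphi_j=(2j+1)\Delta_j\gamma^{-j}$. By (4), $\Phi=\sum_{j\ge0}\varphi_j$ is finite. Put $\alpha_k^*=pe^t\Delta_k^*\gamma^{-k}$, so that $0\le\alpha_k^*\le\alpha_k=O(1)$ and $\mathbb EZ=\sum_k\alpha_k^*q_k+o(1)$.

By (7), $\alpha_k=\sum_j\varphi_j\alpha^*_{k-j}$ for all $k<2m$. For $k\ge2m$ the right side is bounded, and $\sum_{k\ge2m}q_k=o(1)$. Therefore
$$\kappa e^A+o(1)=\sum_k\alpha_kq_k=\sum_j\varphi_j\sum_k\alpha_k^*q_{k+j}+o(1).$$
The sequence $(q_k)$ is unimodal, so $\sum_k|q_{k+1}-q_k|\le2\max_kq_k\to0$. Thus for each fixed $j$ the inner sum is $\mathbb EZ+o(1)$. It is also bounded uniformly in $j$. Dominated convergence gives $\mathbb EZ\to\kappa e^A/\Phi$.

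Theorem 1 needs only $\Phi<\infty$, but the value is easily found. By Lagrange inversion, $(2j+1)\Delta_j=\frac3{4j+3}\binom{4j+3}j$ is the coefficient of $x^j$ in $G(x)^3$, where $G=1+xG^4$. At $x=1/\gamma$ the only real solution is $G=4/3$. So $\Phi=64/27$. ∎

## 5. Proof of Theorem 1

**Lemma 7.** *$\mathbb P(Z=0)\to e^{-\lambda}$.*

*Proof.* Fix a core $T$ with vertex set $B$, so that $|B|\le2m+2\le L$. Let $\mathcal E_T$ be the event that some core $T'\ne T$ shares a face with $T$ and has $w(T'\setminus T)\le t$. We claim that
$$\mathbb P(\mathcal E_T)=o(1)\quad\text{uniformly in }T. \tag{8}$$

Take such a $T'$. The set $T'\setminus T$ is nonempty, since no proper subset of $T$ has the same boundary as $T$. Let $R$ be a component of $T'\setminus T$, where two faces are adjacent if they share an edge. Then $R$ is light and $R\neq T'$.

Glue the triangles of $R$ along their shared edges. The free sides are the edges of $\partial R$. This is a nonempty simple graph with even degrees, so $\ell\ge3$. Each edge of $\partial R$ lies on the cycle $123$ or in a face of $T'\setminus R$, and such a face belongs to $T$ because $R$ is a component. So $R$ is a light $B$-patch. There are two cases.

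- If $\ell\ge4$, then $\xi\ge2$. By Lemma 3, such a patch exists with probability $o(1)$.
- If $\ell=3$, then $R$ is the inside of a 3-cycle of $T'$ other than $123$. Since $T'$ is a core, $R$ is a light proper triangulation of a triangle in $B$ with fewer than $m$ interior vertices. By Lemma 5(a), one exists with probability at most $L^3n^{-c}$.

This proves (8).

Let $Z_T$ count the light cores that share no face with $T$. The pair $(Z_T,\mathcal E_T)$ is independent of the weights on $T$, and outside $\mathcal E_T$ we have $Z=Z_T+\mathbf 1\{T\text{ is light}\}$. Also $\mathbb P(T\text{ is light})=o(1)$. So for each $i\ge0$, uniformly in $T$,
$$\mathbb P(Z=i+1\mid T\text{ is light})=\mathbb P(Z_T=i)+o(1)=\mathbb P(Z=i)+o(1).$$
Multiply by $\mathbb P(T\text{ is light})$ and sum over all cores $T$. By Lemma 6,
$$(i+1)\,\mathbb P(Z=i+1)=\lambda\,\mathbb P(Z=i)+o(1).$$
Hence $\mathbb P(Z=i)=\mathbb P(Z=0)\lambda^i/i!+o(1)$ for every fixed $i$. These probabilities sum to $1$, and $Z$ is tight because $\mathbb EZ$ is bounded. So $\mathbb P(Z=0)\to e^{-\lambda}$. ∎

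We can now read off the theorem.

**Tightness.** If $Z>0$, then $Y_n\le A$. Conversely, on the event of Corollary 4, $Y_n\le A$ implies that there is a light proper triangulation. By Lemmas 7 and 5(c),
$$1-\exp\big(-\tfrac{27}{64}\kappa e^A\big)-o(1)\;\le\;\mathbb P(Y_n\le A)\;\le\;\kappa e^A+o(1).$$
Letting $A\to\pm\infty$ shows that $(Y_n)$ is tight.

**Properness.** By Corollary 4, an improper minimizer exists with probability at most $\mathbb P(Y_n>A)+o(1)$. Let $n\to\infty$ and then $A\to\infty$.

**Size.** By Lemma 5(b), a proper minimizer with $k$ interior vertices, where $|k-L/4|>M\sqrt L$, exists with probability at most $\mathbb P(Y_n>A)+O(M^{-2})+o(1)$. Choose $A$ large and then $M$ large.

**Uniqueness.** This step is needed only if the laws have atoms. Suppose that two light proper triangulations attain $W_n$. One of them, $T$, has a face $x$ that the other lacks. Then $w(T)=D^{(x)}\le t$, where $D^{(x)}$ is the least weight of a proper triangulation avoiding $x$.

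Fix $T$ and $x$, condition on all weights except $w_x$, and put $s=(t-w(T\setminus x))_+$. The event $w(T)=D^{(x)}\le t$ requires $w_x$ to take one specified value in $[0,s]$. By (2), this has probability at most $2\varepsilon ps\le3\varepsilon\,\mathbb P(w_x\le s)$. So its unconditional probability is at most $3\varepsilon\,\mathbb P(T\text{ is light})$.

By Lemma 5(a), we need only consider $T$ with fewer than $4m$ faces. By Lemma 5(c), the sum over these $T$ and their faces $x$ is $O(\varepsilon L)=o(1)$. Letting $A\to\infty$ completes the proof of Theorem 1. ∎

## 6. The two companion theorems

Weights are still measured in units of $p$.

### The Gumbel limit

A triangulation with $k$ interior vertices is *$\nu$-canonical* if every 3-cycle other than $123$ encloses at most $k-\nu$ vertices.

**Theorem 8** ([1, Theorem 2]). *Let $\nu\to\infty$ with $\nu\le L/10$, and let $W_n^*$ be the least weight of a $\nu$-canonical proper triangulation. Then $t(0)+\log(\frac49\sqrt{2\pi})-W_n^*$ converges in law to a standard Gumbel variable.*

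*Proof.* We show that whp the light $\nu$-canonical proper triangulations are exactly the light cores. By Lemma 5(b), it suffices to consider $|k-L/4|\le L/100$.

For such $k$, being a core means being $\nu'$-canonical, where $\nu'=k-m+1$. Both $\nu$ and $\nu'$ lie between $\nu_0=\min(\nu,L/25)$ and $k/2$. A shape that is canonical for only one of them has a 3-cycle enclosing exactly $k-j$ vertices, for some $\nu_0\le j\le k/2$. The number of such shapes is at most
$$\sum_{\nu_0\le j\le k/2}(2j+1)\Delta_j\Delta_{k-j}=O\Big(\Delta_k\sum_{j\ge\nu_0}\varphi_j\Big)=o(\Delta_k).$$
By the shape-by-shape form of (6), whp no light proper triangulation has such a shape.

Lemma 7 now gives $\mathbb P(W_n^*>t(A))\to e^{-\lambda}$. For $A=\log(\frac49\sqrt{2\pi})-y$ we have $\lambda=e^{-y}$, as required. ∎

### Homological fillings

Let $F_n$ be the least weight of a filling and $D_n$ the least weight of a proper triangulation. Then $F_n\le W_n\le D_n$, and $F_n$ is attained by a minimal filling. So Corollary 4 and tightness already give
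$$F_n=W_n=D_n\quad\text{whp}.$$

The full statement in [1] adds that every other minimal filling is heavier by a factor $3-o(1)$. For this constant, and only here, we use one further published count. It is the projective plane case of [4, Theorem 7]: the number of rooted triangulations of the projective plane with $k$ vertices and no loops or multiple edges is $O(k^{-5/4}\gamma^k)$.

**Theorem 9** ([1, Theorem 3]). *Whp every minimal filling of weight at most $\frac32L$ is a proper triangulation. In the original units this threshold is $\frac{9\sqrt3}{32}\frac{\log n}{\sqrt n}$.*

*Proof.* Glue a minimal filling into a patch as in Corollary 4, choosing a gluing with as many vertices as possible.

This patch has no double edge. Indeed, suppose that two edges join the vertices $a$ and $b$. They have the same labels, so at most one is free. Cut along both, and take a fan of corners at $a$ running from one to the other. Glue the two end sides of this fan to each other. Glue their former partners to each other, or leave the partner free if there is only one. This splits $a$ and affects no vertex other than $a$ and $b$. So it increases the number of vertices, a contradiction.

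Since $\ell=3$, the excess is odd. If it is $1$, the filling is a proper triangulation. By Lemma 3, a $\{1,2,3\}$-patch with excess at least $5$ and weight at most $\frac32L$ exists with probability $O(L^7n^{-2.5+2.445})=o(1)$. Excess $3$ leaves two cases.

- If $(h,d)=(0,1)$, the patch is a simple triangulated disk with one repeated label, and $r=2u+1$. There are at most $\Delta_u(u+3)^2n^{u-1}$ of these.
- If $(h,d)=(1,0)$, adding the face $123$ gives a simple triangulation of the projective plane, and $r=2u+3$. There are $O((u+3)^{-5/4}\gamma^un^u)$ of these.

In both cases the number with $r$ faces is $O(r^{-1/2}(\gamma n)^{(r-3)/2})$. Put $s=\frac32(1+\varepsilon)L$. By (3), the expected number with weight at most $\frac32L$ is
$$O\Big(n^{-3/2}\sum_{r\ge1}r^{-1/2}\frac{s^r}{r!}\Big)=O\big(n^{-3/2}e^ss^{-1/2}\big)=O(L^{-1/2}).\qquad∎$$
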